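# Addition formula for the four-parameter family of Askey–Wilson polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** An addition formula is proved for the Askey–Wilson polynomials with all four parameters free. It extends Koelink's addition formula for the two-parameter $q$-Legendre case, and as $q\uparrow1$ it gives Koornwinder's addition formula for the Jacobi polynomials. The corresponding product formula has a non-negative kernel for $\alpha\ge\beta\ge0$. The proof uses an explicit $q$-difference operator on $\mathbb Z_+^3$.

## 1. Introduction

The classical model for this paper is the addition formula for the Jacobi polynomials $R_n^{(\alpha,\beta)}$, normalised by $R_n^{(\alpha,\beta)}(1)=1$. Let $C_k^\beta$ be the Gegenbauer polynomial, and put $[a]_k=a(a+1)\cdots(a+k-1)$, $\xi=\cos\theta_1\cos\theta_2$ and $\eta=\sin\theta_1\sin\theta_2$. Koornwinder [12] proved in 1972 that

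$$
\begin{aligned}
&R_n^{(\alpha,\beta)}\bigl(2(\xi^2+r^2\eta^2+2r\xi\eta\cos\phi)-1\bigr)\\
&=\sum_{k+l\le n}\gamma_{n,k,l}\,\xi^k\eta^{k+2l}\,
R_{n-k-l}^{(\alpha+k+2l,\beta+k)}(\cos2\theta_1)\,R_{n-k-l}^{(\alpha+k+2l,\beta+k)}(\cos2\theta_2)\\
&\qquad\times r^kR_l^{(\alpha-\beta-1,\beta+k)}(2r^2-1)\,\frac{\beta+k}{\beta}\,C_k^\beta(\cos\phi),
\end{aligned}\tag{1.1}
$$

where

$$
\gamma_{n,k,l}=\frac{\alpha+k+2l}{\alpha}\,\frac{[\alpha]_{k+l}[\alpha-\beta]_l}{l!\,[\beta+1]_{k+l}}\,
\frac{n!\,[n+\alpha+\beta+1]_{k+l}[n+\beta-l+1]_l[n+\alpha+1]_l}{(n-k-l)!\,[\alpha+1]_{k+2l}^2}.
$$

For $\alpha>\beta>-\frac12$ this is an orthogonal expansion in $(r,\phi)$, and its constant term is a product formula with a positive measure.

Basic analogues are known for several subfamilies and limit cases of the Askey–Wilson polynomials. Dunkl [3] treated certain $q$-Hahn polynomials, Rahman and Verma [16] the continuous $q$-ultraspherical polynomials, and Koornwinder [14] the little $q$-Legendre polynomials. Floris and Koelink [4] treated the $q$-disk polynomials, which are built from little $q$-Jacobi polynomials.

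The closest results are due to Koelink. In [10, Thm. 4.1] he obtained an addition formula for the two-parameter family with $\alpha=\beta=0$, and in [11, Thm. 4.1] he added a third, auxiliary parameter, still with $\alpha=\beta=0$. In [11, §1] he suggested that the work of Dijkhuizen and Noumi [2] might lead to further addition formulas for Askey–Wilson polynomials. We know of no earlier analogue of (1.1) for the full family. Product formulas with non-negative kernels were found by Gasper and Rahman [5] for $q$-Racah polynomials and by Rahman [15] for continuous $q$-Jacobi polynomials.

Here we remove the restriction $\alpha=\beta=0$ and keep the auxiliary parameter. As in [14] and [10], we first prove an operator identity and then apply it to eigenfunctions. The role of the quantum group is taken over by a difference operator on $\mathbb Z_+^3$ and a kernel identity in the spirit of Kajihara and Noumi [9]. The use of a bilinear sum to reach a product formula goes back to Koornwinder [13].

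The bilinear sum is given in §2 and the operator in §3. The addition formula is proved in §4, where we also recover [10, Thm. 4.1]. The product formula follows in §5, and (1.1) is obtained as a limit in §6.

## 2. Askey–Wilson polynomials and a bilinear sum

In this section we fix the notation and recall a product formula of Watson type.

Let $0<q<1$. We follow [7], but write $(w)_k$ for $(w;q)_k$. We often use

$$
(w)_{-k}=\frac1{(wq^{-k})_k}=\frac{(-q/w)^kq^{\binom k2}}{(q/w)_k},\qquad k\in\mathbb Z.\tag{2.1}
$$

Put $\langle x\rangle=x+x^{-1}$. A sign $\pm$ denotes a product over both signs, so that $(wx^\pm)_k=(wx,w/x)_k$ and $(1-wx^\pm)=(wx^\pm)_1$. The Askey–Wilson polynomials [1] are

$$
Q_n(x;a,b,c,d)={}_4\varphi_3\!\left({q^{-n},abcdq^{n-1},ax,a/x\atop ab,\ ac,\ ad};q,q\right),\qquad
p_n=a^{-n}(ab,ac,ad)_n\,Q_n .
$$

They have degree $n$ in $\langle x\rangle$, and $p_n$ is symmetric in $a,b,c,d$. They are eigenfunctions, with eigenvalue $\lambda_n=(q^{-n}-1)(1-abcdq^{n-1})$, of

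$$
\mathcal Lf(x)=\mathcal A(x)\bigl(f(qx)-f(x)\bigr)+\mathcal A(1/x)\bigl(f(x/q)-f(x)\bigr),
$$

where $\mathcal A(x)=(1-ax)(1-bx)(1-cx)(1-dx)/\bigl((1-x^2)(1-qx^2)\bigr)$. The operator $\mathcal L$ preserves the polynomials in $\langle x\rangle$.

In the proofs of §§2–4 all parameters are generic. The resulting identities are rational in the parameters, so they extend by continuity.

The next lemma is a form of the Watson type formula of Gasper and Rahman [6]. We include a proof, which uses the basis studied by Rosengren [17].

**Lemma 2.1.** *Let $a'b'=ab$, $c'd'=cd$ and $a'c'=ac$. Then*

$$
Q_n(x;b,a,c,d)\,Q_n(y;c',a',b',d')=\sum_{k+k'\le n}w_{k,k'}\,(cx^\pm,c'y^\pm)_k\,(bx^\pm,b'y^\pm)_{k'},
$$

*where, with $N=k+k'$,*

$$
w_{k,k'}=\frac{(q^{-n},abcdq^{n-1})_N\,q^N}{(bc,b'c')_N\,(q,ac,cd,qc/b)_k\,(q,ab,bd,qb/c)_{k'}}\;\frac{cq^k-bq^{k'}}{c-b}.
$$

*Proof.* Put $\phi_{k,k'}=(cx^\pm)_k(bx^\pm)_{k'}$. As a function of $\langle x\rangle$, the quotient $\mathcal L\phi_{k,k'}/\phi_{k,k'}$ tends to $\lambda_N$ at infinity. Its only poles are simple ones at $\langle cq^{k-1}\rangle$ and $\langle bq^{k'-1}\rangle$. Taking residues gives

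$$
\mathcal L\phi_{k,k'}=\lambda_N\phi_{k,k'}+\varepsilon_{k,k'}\phi_{k-1,k'}+\varepsilon'_{k,k'}\phi_{k,k'-1},
$$

$$
\varepsilon_{k,k'}=\frac{bq^{-k}(1-q^k)(1-acq^{k-1})(1-cdq^{k-1})(1-cq^k/b)(1-bcq^{N-1})}{cq^k-bq^{k'}},
$$

and $\varepsilon'$ arises by interchanging $(c,k)$ and $(b,k')$. Hence

$$
w_{k+1,k'}\varepsilon_{k+1,k'}=bq^{k'}\Theta,\qquad w_{k,k'+1}\varepsilon'_{k,k'+1}=-cq^k\Theta,\qquad
\Theta=\frac{(\lambda_N-\lambda_n)\,w_{k,k'}}{(1-b'c'q^N)(cq^k-bq^{k'})}.
$$

Since $bc'=b'c$, we have

$$
bq^{k'}(1-c'q^ky^\pm)-cq^k(1-b'q^{k'}y^\pm)=-(1-b'c'q^N)(cq^k-bq^{k'}).
$$

So the double sum is a polynomial eigenfunction of $\mathcal L$ for $\lambda_n$, and hence a multiple of $Q_n(x;b,a,c,d)$. At $x=b$ only the terms with $k'=0$ remain, and they add up to $Q_n(y;c',a',b',d')$. ∎

From now on $A=q^{(\alpha+1)/2}$, $B=-q^{(\beta+1)/2}$, and

$$
p_n^{(\alpha,\beta)}(x;t,u)=p_n\bigl(x;Au/t,\ At/u,\ Btu,\ B/(tu)\bigr).
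$$

Every quadruple of non-zero parameters has this form for suitable complex $\alpha,\beta,t,u$. We use three such families:

$$
\begin{aligned}
(a,b,c,d)&=(Au/t,\ At/u,\ Btu,\ B/(tu))&&\text{for }p_n^{(\alpha,\beta)}(x;t,u),\\
(a',b',c',d')&=(Au/s,\ As/u,\ Bsu,\ B/(su))&&\text{for }p_n^{(\alpha,\beta)}(y;s,u),\\
(a'',b'',c'',d'')&=(At/s,\ As/t,\ Bst,\ B/(st))&&\text{for }p_n^{(\alpha,\beta)}(z;s,t).
\end{aligned}
$$

For $\nu=(i,j,l)\in\mathbb Z_+^3$ put $|\nu|=i+j+l$ and $(a_\nu,b_\nu,c_\nu,d_\nu)=(aq^{i+l},bq^{j+l},cq^i,dq^j)$. The associated polynomials are

$$
p_n^\nu(x;t)=p_{n-|\nu|}(x;a_\nu,b_\nu,c_\nu,d_\nu)=p_{n-|\nu|}^{(\alpha+i+j+2l,\ \beta+i+j)}\bigl(x;t,uq^{(i-j)/2}\bigr),
$$

and likewise $p_n^\nu(y;s)$. Their parameters satisfy the hypothesis of Lemma 2.1.

## 3. A difference operator on $\mathbb Z_+^3$

In this section we construct an operator $X$ that takes the place of the variable $\langle z\rangle$. We then determine one column of $p_n(X)$, a symmetrising weight and a family of eigenfunctions.

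Put $(u_1,u_2,u_3,u_4)=(Bu,\ A/u,\ q/(Au),\ qu/B)$ and $\kappa=u_2u_4$. We identify $\nu=(i,j,l)$ with the point

$$
\mathbf m=(m_1,m_2,m_3,m_4)=(u_1q^i,\ u_2q^{j+l},\ u_3q^{-i-l},\ u_4q^{-j})
$$

of the torus $m_1m_2m_3m_4=q^2$. Then $(c_\nu,b_\nu,a_\nu,d_\nu)=(tm_1,\ tm_2,\ q/(tm_3),\ q/(tm_4))$.

Let $S_{rp}$ multiply $m_r$ by $q$ and $m_p$ by $q^{-1}$. With

$$
U(w)=(1-u_4/w)\bigl(1-x^\pm/(tw)\bigr),\qquad V(w)=(1-w/u_1)(1-swy^\pm/q),
$$

define

$$
(Xf)(\mathbf m)=\langle a''\rangle f(\mathbf m)+\sum_{r\ne p}X_{rp}(\mathbf m)\bigl(f(S_{rp}\mathbf m)-f(\mathbf m)\bigr),\tag{3.1}
$$

$$
X_{rp}(\mathbf m)=\frac{a''\,U(m_r)V(m_p)}{(1-m_p/m_r)(1-m_p/(qm_r))}\prod_{k\ne r,p}\frac{1-m_pm_k/\kappa}{(1-m_k/m_r)(1-m_p/m_k)} .
$$

The coefficient $X_{rp}$ vanishes whenever $S_{rp}$ leads out of $\mathbb Z_+^3$. Indeed, $i$ decreases only if $p=1$, and $V(u_1)=0$. Next, $j$ decreases only if $r=4$, and $U(u_4)=0$. Finally, $l$ decreases only if $p\in\{2,4\}$ and $r\in\{1,3\}$, and then $X_{rp}$ contains the factor $1-m_2m_4/\kappa=1-q^l$. So $X$ acts on functions on $\mathbb Z_+^3$.

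Let $\mathbf L^0=(qx/t,\ q/(tx),\ qu_4)$, so that $U(w)=\prod_e(1-L^0_e/(qw))$. For $\mathbf L=(L_1,L_2,L_3)$ put

$$
M_{\mathbf L}(\mathbf m)=\prod_{r=1}^4\prod_{e=1}^3\frac{(L_e/m_r)_\infty}{(L_e^0/m_r)_\infty},\qquad
\Lambda=\frac{L_1L_2L_3}{a''L_1^0L_2^0L_3^0},
$$

$$
\Gamma_e(\mathbf L)=a''W(L_e)\prod_{e'\ne e}\frac{1-L_eL_{e'}/(q\kappa)}{1-L_{e'}/L_e},\qquad W(w)=V(w)U(w/q).
$$

Let $T_e$ multiply $L_e$ by $q$.

**Proposition 3.1.** *As meromorphic functions of $\mathbf L$ and of $\mathbf m$ on the torus,*

$$
XM_{\mathbf L}=\langle\Lambda\rangle M_{\mathbf L}+\sum_{e=1}^3\Gamma_e(\mathbf L)\,M_{T_e\mathbf L}.
$$

*Proof.* After division by $M_{\mathbf L}$ the claim reads

$$
\langle a''\rangle+\sum_{r\ne p}X_{rp}\left(\frac{U(m_p/q)}{U(m_r)}\prod_e\frac{1-L_e/(qm_r)}{1-L_e/m_p}-1\right)
=\langle\Lambda\rangle+\sum_e\frac{\Gamma_e(\mathbf L)}{\prod_r(1-L_e/m_r)}.
$$

Both sides are symmetric in $\mathbf L$, so the simple poles at $L_e=L_{e'}$ cancel. As functions of $L_1\in\mathbb C^*$ they have only simple poles, at the points $m_p$. Multiply by $1-L_1/m_p$, put $L_1=m_p$, and remove the common factor

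$$
\frac{a''W(m_p)}{(1-L_2/m_p)(1-L_3/m_p)\prod_{r\ne p}(1-m_p/m_r)}.
$$

With $F(w)=(1-L_2w/q)(1-L_3w/q)$, equality of the residues becomes

$$
\sum_{r\ne p}F(1/m_r)\prod_{k\ne r,p}\frac{1-m_pm_k/\kappa}{1-m_k/m_r}=F(m_p/\kappa).
$$

This is Lagrange interpolation of a quadratic polynomial at three points.

The term $e=1$ on the right is $-\Lambda^{-1}+O(1)$ as $L_1\to0$. It is $-\Lambda+O(1)$ as $L_1\to\infty$, because $m_1m_2m_3m_4=q^2$ and $(a''s)^2L_1^0L_2^0L_3^0=q^2u_1\kappa^2$. All other terms except $\langle\Lambda\rangle$ stay bounded.

So the difference of the two sides is independent of $L_1$, and by symmetry of $\mathbf L$. It vanishes at $\mathbf L=\mathbf L^0$, where $\Lambda=1/a''$ and all $\Gamma_e=0$. ∎

We use this only for $L_3=q^{1-k}u_4$ with $k\in\mathbb Z_+$. Then $(L_3/m_r)_\infty/(L^0_3/m_r)_\infty=(q^{1-k}u_4/m_r)_k$, and $\Gamma_3=0$ if $k=0$. So every function that occurs is finite at all lattice points, and the identity can be restricted to $\mathbb Z_+^3$.

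Let $\delta$ be the indicator function of $\nu=0$. We write $p_n(X)$ for $p_n^{(\alpha,\beta)}(z;s,t)$ with $X$ substituted for $\langle z\rangle$, and similarly for other polynomials in $\langle z\rangle$. Put

$$
C_{n,\nu}=\frac{(q,B^2)_n\,(A^2B^2q^{n-1})_{|\nu|}}{(q)_{n-|\nu|}\,(A^2)_{n+l}\,(B^2)_{n-l}\,(ABu^2)_{n+i-j}\,(ABu^{-2})_{n+j-i}} .\tag{3.2}
$$

**Proposition 3.2.** *The function $p_n(X)\delta$ vanishes for $|\nu|>n$. For $|\nu|\le n$,*

$$
(p_n(X)\delta)(\nu)=A^n(t/s)^{|\nu|}C_{n,\nu}\,(ax^\pm)_{i+l}(dx^\pm)_j(c'y^\pm)_i(b'y^\pm)_{j+l}\;p_n^\nu(x;t)\,p_n^\nu(y;s).
$$

*Proof.* For $k,k'\in\mathbb Z_+$ put $K=u_1q^k$, $K'=u_2q^{k'}$, $N=k+k'$ and $M_{k,k'}=M_{(qK,qK',qu_4)}$. Then $M_{k,k'}(\nu)=0$ unless $k\ge i$ and $k'\ge j+l$. In particular $M_{0,0}=M_{0,0}(0)\,\delta$.

Here $\Lambda=c''q^N$, and Proposition 3.1 becomes

$$
c''\bigl(X-\langle c''q^N\rangle\bigr)M_{k,k'}=\frac{u_1u_2(1-B^2q^N)}{K-K'}\left(\frac{H(K)}{K}M_{k+1,k'}-\frac{H(K')}{K'}M_{k,k'+1}\right),
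$$

with $H(w)=(1-qw/u_1)(1-qw/u_2)(1-twx^\pm)(1-swy^\pm)$. We claim that

$$
(c''X^\pm)_N\,M_{0,0}=(q,B^2)_N\sum_{k+k'=N}\frac{K-K'}{u_1-u_2}\,(cx^\pm,c'y^\pm)_k(bx^\pm,b'y^\pm)_{k'}\,M_{k,k'}.\tag{3.3}
$$

To pass from $N$ to $N+1$, apply $-c''q^N(X-\langle c''q^N\rangle)$. The induction step then reduces to

$$
\frac{(K-u_1)(K-u_2)}{K}-\frac{(K'-u_1)(K'-u_2)}{K'}=(K-K')(1-q^{-k-k'}),
$$

in which the first fraction vanishes for $k=0$ and the second for $k'=0$. This proves (3.3).

Since $a''c''=bc$, $b''c''=b'c'$ and $c''d''=B^2$, we have

$$
p_n(X)=(c'')^{-n}(B^2,bc,b'c')_n\sum_N\frac{(q^{-n},A^2B^2q^{n-1})_N\,q^N}{(q,B^2,bc,b'c')_N}\,(c''X^\pm)_N .
$$

Insert (3.3) and evaluate at $\nu$. The result is zero if $|\nu|>n$. Otherwise put $k=i+k_1$ and $k'=j+l+k_2$, and note that

$$
\frac{M_{k,k'}(\nu)}{M_{i,j+l}(\nu)}=\frac1{(q,a_\nu c_\nu,c_\nu d_\nu,qc_\nu/b_\nu)_{k_1}\,(q,a_\nu b_\nu,b_\nu d_\nu,qb_\nu/c_\nu)_{k_2}} .
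$$

Divided by its first term, the sum over $k_1,k_2$ is the sum in Lemma 2.1 for the shifted parameters and degree $n-|\nu|$. It therefore equals

$$
\frac{(bc'q^{|\nu|})^{n-|\nu|}\;p_n^\nu(x;t)\,p_n^\nu(y;s)}{(a_\nu b_\nu,\ a_\nu c_\nu,\ b_\nu d_\nu,\ c_\nu d_\nu,\ bcq^{|\nu|},\ b'c'q^{|\nu|})_{n-|\nu|}} .
$$

For the first term, (2.1) gives

$$
\frac{m_1-m_2}{u_1-u_2}\,\frac{M_{i,j+l}(\nu)}{M_{0,0}(0)}
=\frac{(-bc)^{|\nu|}q^{\binom{|\nu|}2}\,(ax^\pm)_{i+l}(dx^\pm)_j}{(cx^\pm)_i(bx^\pm)_{j+l}\,(ab)_{i+j+2l}(ac)_{2i+l}(bd)_{2j+l}(cd)_{i+j}} .
$$

Now multiply these factors, using $bc'=Ac''$, $c/c'=t/s$ and

$$
(q^{-n})_{|\nu|}=(-1)^{|\nu|}q^{\binom{|\nu|}2-n|\nu|}(q)_n/(q)_{n-|\nu|}.
$$

The powers of $q$ cancel, and the stated formula results. ∎

To pass from columns to rows we need the weight

$$
\begin{aligned}
h_\nu={}&q^i\Bigl(\frac AB\Bigr)^{2j}\frac{D_\nu}{D_0}\,
\frac{(B^2/q)_i(B^2/q)_j(A^2/B^2)_l(A^2/q)_{|\nu|}}{(q)_i(q)_j(q)_l(B^2)_{|\nu|}}\\
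&\times\frac{(ABu^2/q)_{i+l}\,(AB/(qu^2))_{j+l}\,(Au^2/B)_{i-j}}{(qAu^2/B)_{i+l}\,(qA/(Bu^2))_{j+l}\,(qBu^2/A)_{i-j}},
\end{aligned}\tag{3.4}
$$

where

$$
\begin{aligned}
D_\nu={}&(1-A^2q^{i+j+2l-1})(1-B^2q^{i+j-1})(1-ABu^2q^{2i+l-1})(1-ABu^{-2}q^{2j+l-1})\\
&\times(1-Au^2q^{i-j+l}/B)(1-Au^{-2}q^{j-i+l}/B).
\end{aligned}
$$

The singularities of $h_\nu$ at $\alpha=0$ and at $\beta=0$ are removable.

**Proposition 3.3.** *The matrix of $X$ satisfies $\omega(\nu)X(\nu,\nu')=\omega(\nu')X(\nu',\nu)$, where*

$$
\omega(\nu)=(a'')^{-2|\nu|}\,h_\nu\,
\frac{(cx^\pm)_i(bx^\pm)_{j+l}\,(a'y^\pm)_{i+l}(d'y^\pm)_j}{(ax^\pm)_{i+l}(dx^\pm)_j\,(c'y^\pm)_i(b'y^\pm)_{j+l}} .
$$

*Proof.* Let $\mathbf m'=S_{rp}\mathbf m$ and $\Delta(\mathbf m)=\prod_{r<p}(m_r-m_p)$. The denominators in (3.1) contribute $(qm_r/m_p)^4\Delta(\mathbf m')/\Delta(\mathbf m)$ to the quotient $X_{rp}(\mathbf m)/X_{pr}(\mathbf m')$. Hence

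$$
\frac{X_{rp}(\mathbf m)}{X_{pr}(\mathbf m')}=\frac{\Delta(\mathbf m')}{\Delta(\mathbf m)}\,\frac{G(m_r)}{G(m_p/q)}\prod_{k\ne r,p}\frac{1-m_pm_k/\kappa}{1-qm_rm_k/\kappa},
$$

$$
G(w)=\frac{w(1-w/u_4)(1-twx^\pm)}{(1-qw/u_1)(1-swy^\pm)} .
$$

With $(\epsilon_1,\dots,\epsilon_4)=(i,\ j+l,\ -i-l,\ -j)$, this quotient equals $\omega(\nu')/\omega(\nu)$ for

$$
\omega(\nu)=\frac{\Delta(\mathbf m)}{\Delta(u_1,\dots,u_4)}\prod_r u_r^{\epsilon_r}q^{\binom{\epsilon_r}2}\frac{(u_r/u_4,\ tu_rx^\pm)_{\epsilon_r}}{(qu_r/u_1,\ su_ry^\pm)_{\epsilon_r}}\;\prod_{r<p}\frac1{(qu_ru_p/\kappa)_{\epsilon_r+\epsilon_p}} .
$$

The first factor is $q^{-2i-2j-3l}D_\nu/D_0$. Apply (2.1) to the factors with $r=3,4$ and to the pairs $(1,3)$, $(2,3)$, $(3,4)$. The quadratic terms in the exponent of $q$ cancel, and we obtain the stated expression. ∎

Finally, put

$$
\rho_\nu(v)=\frac{(Buv,\ B^2u/(Av))_i\ (Avq^j/u,\ Bq^j/(uv))_l}{(Au/v,\ A^2uv/B)_{i+l}},\tag{3.5}
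$$

$$
\Phi_\nu(z)={}_6\varphi_5\!\left({q^{-j},\ B^2q^{i-1},\ ABq^{j+l-1}/u^2,\ Bq^{-i-l}/(Au^2),\ d''z,\ d''/z\atop B^2/q,\ dx,\ d/x,\ d'y,\ d'/y};q,q\right).\tag{3.6}
$$

This series is terminating and balanced.

**Proposition 3.4.** *For generic $v$ and all $z\neq 0$, the function*

$$
\psi(\nu)=\Bigl(\frac{At^2}B\Bigr)^{|\nu|}\frac{(ax^\pm)_{i+l}(dx^\pm)_j}{(cx^\pm)_i(bx^\pm)_{j+l}}\,\rho_\nu(v)\,\Phi_\nu(z)
$$

*satisfies $X\psi=\langle z\rangle\psi$ and $\psi(0)=1$.*

*Proof.* Take $\mathbf L^{(k)}=(q/v,\ qAv/B,\ q^{1-k}u_4)$. Then $L_1L_2=q\kappa$. So $\Gamma_1=\Gamma_2=0$, $\Gamma_3=a''W(L_3)L_3^2/(q\kappa)$ and $\Lambda=q^{-k}/d''$. By Proposition 3.1, the sum $\sum_{k\ge0}\pi_kM_{\mathbf L^{(k)}}$ is an eigenfunction for $\langle z\rangle$ if

$$
\pi_{k+1}\,\Gamma_3(\mathbf L^{(k+1)})=\bigl(\langle z\rangle-\langle d''q^k\rangle\bigr)\pi_k .
$$

At the point $\nu$ only the terms with $k\le j$ contribute. The quotient of consecutive terms is

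$$
\frac{q\,(1-d''q^kz^\pm)\prod_r(1-q^km_r/u_4)}{(1-q^{k+1})(1-B^2q^{k-1})(1-dq^kx^\pm)(1-d'q^ky^\pm)},
$$

so the sum equals $\pi_0M_{\mathbf L^{(0)}}(\nu)\Phi_\nu(z)$. For $L_3=qu_4$, (2.1) gives

$$
\frac{M_{\mathbf L}(\nu)}{M_{\mathbf L}(0)}=\Bigl(\frac{t^2L_1L_2}{q^2}\Bigr)^{|\nu|}\frac{(ax^\pm)_{i+l}(dx^\pm)_j}{(cx^\pm)_i(bx^\pm)_{j+l}}\prod_{e=1}^2\frac{(qu_1/L_e)_i(qu_2/L_e)_{j+l}}{(L_e/u_3)_{i+l}(L_e/u_4)_j}.
$$

At $\mathbf L=\mathbf L^{(0)}$ the last product is $\rho_\nu(v)$. ∎

## 4. Addition formula

In this section we state the addition formula, first in operator form and then in commuting variables. We then show that it contains the $q$-Legendre case.

The symmetry of Proposition 3.3 passes to every polynomial in $X$. Since $\omega(0)=1$, the entry $(0,\nu)$ of $p_n(X)$ is $\omega(\nu)\,(p_n(X)\delta)(\nu)$. Together with Proposition 3.2 this proves the following theorem.

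**Theorem 4.1.** *For $n\in\mathbb Z_+$ and every function $f$ on $\mathbb Z_+^3$,*

$$
\begin{aligned}
(p_n(X)f)(0)=A^n\sum_{|\nu|\le n}&\Bigl(\frac s{A^2t}\Bigr)^{|\nu|}h_\nu C_{n,\nu}\,(cx^\pm)_i(bx^\pm)_{j+l}(a'y^\pm)_{i+l}(d'y^\pm)_j\\
&\times p_n^\nu(x;t)\,p_n^\nu(y;s)\,f(\nu).
\end{aligned}
$$

*If $Xf=\langle z\rangle f$, the left-hand side equals $p_n^{(\alpha,\beta)}(z;s,t)\,f(0)$.*

Taking for $f$ the eigenfunction of Proposition 3.4 gives a formula in commuting variables.

**Theorem 4.2.** *Let $n\in\mathbb Z_+$, $\alpha,\beta\in\mathbb C$ and $s,t,u,v,x,y,z\in\mathbb C^*$, and suppose that no denominator vanishes. Then*

$$
\begin{aligned}
p_n^{(\alpha,\beta)}(z;s,t)={}&A^n\sum_{i+j+l\le n}\Bigl(\frac{st}{AB}\Bigr)^{i+j+l}h_\nu C_{n,\nu}\,(ax^\pm,a'y^\pm)_{i+l}\,(dx^\pm,d'y^\pm)_j\\
&\times p_{n-i-j-l}^{(\alpha+i+j+2l,\ \beta+i+j)}\bigl(x;t,uq^{(i-j)/2}\bigr)\\
&\times p_{n-i-j-l}^{(\alpha+i+j+2l,\ \beta+i+j)}\bigl(y;s,uq^{(i-j)/2}\bigr)\;\rho_\nu(v)\,\Phi_\nu(z),
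\end{aligned}
$$

*where $\nu=(i,j,l)$, and $C_{n,\nu}$, $h_\nu$, $\rho_\nu$, $\Phi_\nu$ are given by (3.2), (3.4), (3.5), (3.6).*

**Remark 4.3.** Let $\alpha,\beta\to0$ in Theorem 4.1. The entries of $X$ have finite limits. Indeed, the only denominators that tend to zero are $1-m_4/m_1$ at $i=j=0$ and $1-m_3/m_2$ at $\nu=0$, and both cancel against the numerator.

In the limit $h_\nu=0$ unless $l=0=ij$, and the entries of $X$ leading out of this line vanish. In the coordinate $k=i-j\in\mathbb Z$,

$$
Xf(k)=\langle a''\rangle f(k)+\chi(uq^k)\bigl(f(k+1)-f(k)\bigr)+\chi(-q^{-k}/u)\bigl(f(k-1)-f(k)\bigr),
$$

$$
\chi(w)=\frac{(1+q^{1/2}twx^\pm)(1-q^{1/2}wy^\pm/s)}{a''(1+w^2)(1+qw^2)} .
$$

So every solution of the three-term recurrence $Xf=\langle z\rangle f$ gives a $q$-Legendre addition formula with $2n+1$ terms. The formula [11, Thm. 4.1] has this shape, with a very-well-poised ${}_8\varphi_7$-series times elementary factors in the role of $f$.

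**Remark 4.4.** To recover [10, Thm. 4.1], put $x=cq^m$ and $y=c'q^{m+p}$ in Remark 4.3, with $m,p\in\mathbb Z_+$, and let $u\to\infty$. Only $k\le m$ contributes. With $N=m-k$ the recurrence tends to

$$
\begin{aligned}
(\langle z\rangle-\langle a''\rangle)f_N={}&(a'')^{-1}(1-q^{N+p+1})(1+t^2q^{N+1})(f_{N+1}-f_N)\\
&+a''(1-q^N)(1+s^2q^{N+p})(f_{N-1}-f_N).
\end{aligned}
$$

It is solved by $f_N=Q_N(z;a'',q^pb'',c'',0)$. Up to normalisation these are the $q$-Laguerre polynomials $l_N^{(p)}$ of [10], with $q^\tau=1/t$ and $q^\sigma=1/s$. Furthermore,

$$
Q_{n-|k|}(x;b_\nu,a_\nu,c_\nu,d_\nu)\longrightarrow{}_3\varphi_2\!\left({q^{|k|-n},\ q^{n+|k|+1},\ -t^2q^{1+m+j}\atop q^{|k|+1},\ -t^2q^{|k|+1}};q,q\right).
$$

This is the big $q$-Jacobi polynomial $P_{n-|k|}^{(|k|,|k|)}(-q^{m-i};q^{2\tau},1;q)$ of [10]. The same holds for $y$, with $(m,t)$ replaced by $(m+p,s)$, and the remaining factors have finite limits. We thus obtain the expansion of $p_n^{(0,0)}\,l_m^{(p)}$ in the basis $l_N^{(p)}$, which is [10, Thm. 4.1].

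**Remark 4.5.** The orthogonal expansion underlying these formulas is Proposition 3.2, in which $X$ is symmetric with respect to $\omega$. The functions $\rho_\nu(v)\Phi_\nu(z)$ have three indices but only two variables, and they do not form an orthogonal system. We have not found an explicit orthogonal diagonalisation of $X$. The Rahman–Verma formula [16] for $\alpha\ne0$ involves a different triple of families and is not a special case of Theorem 4.1.

## 5. Product formula

The constant term of the addition formula gives a product formula, and the symmetry of $X$ shows that its kernel is non-negative.

Let $\alpha,\beta>-1$ and $s,t,u>0$. By [1, Thm. 2.5], the polynomials $p_n^{(\alpha,\beta)}(z;s,t)$ are orthogonal for a probability measure $\sigma_{s,t}$ in the variable $\langle z\rangle$. Its support consists of $[-2,2]$ and the finitely many mass points $\langle wq^k\rangle$ with $w\in\{a'',b'',c'',d''\}$, $k\in\mathbb Z_+$ and $|wq^k|>1$. The squared norms $\mathcal N_n$ tend to a positive limit.

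On the support we have $p_n=O(n+1)$ uniformly. At a mass point this follows from $\sum p_n^2/\mathcal N_n<\infty$. For $|x|=1$ it follows from the formula of Ismail and Wilson [8],

$$
p_n(x;a,b,c,d)=(q,ab,cd)_n\sum_{k=0}^n\frac{(ax,bx)_k}{(q,ab)_k}\,\frac{(c/x,d/x)_{n-k}}{(q,cd)_{n-k}}\,x^{n-2k}.
$$

Since $0<A<1$, the series

$$
\mathcal K(x,y,z)=\sum_{n=0}^\infty\frac{A^n\,p_n^{(\alpha,\beta)}(x;t,u)\,p_n^{(\alpha,\beta)}(y;s,u)\,p_n^{(\alpha,\beta)}(z;s,t)}{(A^2,ABu^2,ABu^{-2})_n\,\mathcal N_n}
$$

converges uniformly on the product of the supports of $\sigma_{t,u}$, $\sigma_{s,u}$ and $\sigma_{s,t}$.

**Theorem 5.1.** *Let $\alpha\ge\beta\ge0$ and $s,t,u>0$. On the product of the three supports we have $\mathcal K\ge0$, and*

$$
\frac{A^n\,p_n^{(\alpha,\beta)}(x;t,u)\,p_n^{(\alpha,\beta)}(y;s,u)}{(A^2,ABu^2,ABu^{-2})_n}=\int p_n^{(\alpha,\beta)}(z;s,t)\,\mathcal K(x,y,z)\,d\sigma_{s,t}.
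$$

*Proof.* The integral formula follows from orthogonality. By Proposition 3.2 at $\nu=0$, it says that $E(f)=\int f\mathcal K\,d\sigma_{s,t}$ equals $(f(X)\delta)(0)$ for every polynomial $f$.

Let $f=\sum f_np_n$ with real $f_n$. Propositions 3.2 and 3.3 give

$$
E(f^2)=\sum_\nu A^{-2|\nu|}h_\nu\,\Pi_\nu(x)\,\Pi'_\nu(y)\Bigl(\sum_{n\ge|\nu|}f_nA^nC_{n,\nu}\,p_n^\nu(x;t)\,p_n^\nu(y;s)\Bigr)^2.\tag{5.1}
$$

Here $\Pi_\nu(x)=(ax^\pm)_{i+l}(bx^\pm)_{j+l}(cx^\pm)_i(dx^\pm)_j$, and $\Pi'_\nu$ is its primed analogue. By continuity (5.1) holds for all the parameters considered in this section.

Since $B<0<A$, every factor of $h_\nu$ involving $u$ is positive. The other factors give $h_\nu\ge0$, because $B^2/q=q^\beta$, $A^2/q=q^\alpha$ and $A^2/B^2=q^{\alpha-\beta}$.

Next, $(wx^\pm)_k\ge0$ for $w\in\{a,b,c,d\}$. This is clear for $|x|=1$. At a mass point $x=w_0q^{k_0}$, consider the two numbers $1-wq^ex$ and $1-wq^e/x$ for $e\ge0$:

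- If $w$ is not the parameter $w_0$, both are positive, since either $ww_0<0$ or $0<ww_0<1$.
- If $w=w_0$, both are negative for $e<k_0$, and the second vanishes for $e=k_0$.

So $\Pi_\nu(x)\ge0$, and likewise $\Pi'_\nu(y)\ge0$. Hence $E(f^2)\ge0$. As $\mathcal K$ is continuous in $z$, the Weierstrass approximation theorem gives $\mathcal K\ge0$. ∎

**Remark 5.2.** The condition $\alpha\ge\beta$ is necessary. Choose $s,t,u$ so that $x=c$ and $y=d'$ are mass points, and take $f=p_1-E(p_1)$. Then only $\nu=(0,0,1)$ contributes to (5.1), and this term has the sign of $\alpha-\beta$. We have not determined what happens for $-1<\beta<0$ and $\alpha\ge\beta$.

## 6. The limit case $q\uparrow1$

We show that Theorem 4.2 yields (1.1), with both $r$ and $\phi$ free.

Fix $\alpha>\beta>0$ and $s,t,u,\mu>0$, and put $v=q^\mu/(Bu)$. Choose $x,y,z$ by

$$
\langle x\rangle=\langle t/u\rangle\cos^2\theta_1-\langle tu\rangle\sin^2\theta_1,\qquad
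\langle y\rangle=\langle s/u\rangle\cos^2\theta_2-\langle su\rangle\sin^2\theta_2,
$$

$$
\langle z\rangle=\langle s/t\rangle Z-\langle st\rangle(1-Z),
$$

where $\xi\neq0$. Write $k=i+j$. All sums terminate, so we may take limits term by term. As $q\uparrow1$,

$$
(1-ax^\pm)\to\frac ut\langle t\rangle\langle u\rangle\sin^2\theta_1,\qquad
(1-dx^\pm)\to\frac{\langle t\rangle\langle u\rangle}{tu}\cos^2\theta_1,
$$

$$
(1-q)^{-n}p_n^{(\alpha,\beta)}(x;t,u)\to[\alpha+1]_n\langle t\rangle^n\langle u\rangle^nR_n^{(\alpha,\beta)}(\cos2\theta_1),
$$

and similarly for $y$, for $z$ and for the associated polynomials. Also

$$
h_\nu\to\frac{(\alpha+k+2l)(\beta+k)}{\alpha\beta}\,\frac{[\beta]_i[\beta]_j[\alpha-\beta]_l[\alpha]_{k+l}}{i!\,j!\,l!\,[\beta+1]_{k+l}},
$$

$$
(1-q)^{n-2|\nu|}C_{n,\nu}\to\frac{n!\,[\beta+1]_n[n+\alpha+\beta+1]_{k+l}}{(n-k-l)!\,[\alpha+1]_{n+l}[\beta+1]_{n-l}}\,\frac{u^{2(j-i)}}{\langle u\rangle^{2n}},
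$$

$$
\Phi_\nu(z)\to{}_2F_1(-j,\beta+i;\beta;Z/\xi^2),\qquad
\rho_\nu(v)\to u^{-2l}\,\frac{[\mu]_i[\beta+j+1-\mu]_l}{[\alpha-\beta+\mu]_{i+l}} .
$$

By the Chu–Vandermonde sum, the last limit is $(-u^{-2})^l$ times the mean of $\varrho^iR_l^{(\alpha-\beta-1,\beta+k)}(2\varrho-1)$ for the beta density proportional to $\varrho^{\mu-1}(1-\varrho)^{\alpha-\beta-1}$ on $(0,1)$. A polynomial in $\varrho$ is determined by these means for all $\mu>0$. The parameters $s,t,u$ cancel, so the limit of Theorem 4.2 is equivalent to

$$
\begin{aligned}
R_n^{(\alpha,\beta)}(2Z-1)=\sum_{k+l\le n}&\gamma_{n,k,l}\,\eta^{2l}\,R_{n-k-l}^{(\alpha+k+2l,\beta+k)}(\cos2\theta_1)\,R_{n-k-l}^{(\alpha+k+2l,\beta+k)}(\cos2\theta_2)\\
&\times R_l^{(\alpha-\beta-1,\beta+k)}(2\varrho-1)\,\frac{\beta+k}\beta\,J_k
\end{aligned}
$$

for all $\varrho$, where

$$
J_k=\sum_{i+j=k}\frac{[\beta]_i[\beta]_j}{i!\,j!}(-\varrho\eta^2)^i(-\xi^2)^j\,{}_2F_1(-j,\beta+i;\beta;Z/\xi^2).
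$$

To evaluate $J_k$, use the generating function

$$
\sum_j\frac{[\beta]_j}{j!}\,{}_2F_1(-j,\beta+i;\beta;w)\,T^j=(1-T)^i(1-T+wT)^{-\beta-i}
$$

and then the binomial theorem in $i$. This gives

$$
\sum_kJ_kT^k=\bigl(1-(Z-\xi^2-\varrho\eta^2)T+\varrho\xi^2\eta^2T^2\bigr)^{-\beta}.
$$

For $\varrho=r^2$ and $Z=\xi^2+r^2\eta^2+2r\xi\eta\cos\phi$ we find $J_k=(r\xi\eta)^kC_k^\beta(\cos\phi)$. This is (1.1).
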